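\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\vol}{\operatorname{vol}}

\title{Uniform finiteness for dominations of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed hyperbolic $3$-manifold of volume at most $V$ maps with non-zero degree to at most $V^{CV}$ hyperbolic $3$-manifolds, where $C$ is universal. The same bound holds for the number of hyperbolic knot groups that are quotients of the group of a hyperbolic knot of volume at most $V$. This makes finiteness theorems of Soma and Agol--Liu both effective and uniform, and the exponent is optimal up to a factor of $\log V$. We also answer a question of S.~Wang on non-zero degree maps between Dehn fillings: the answer is negative already for knots in $S^3$, and positive for all small manifolds. We use pleated $2$-complexes and the restriction of cohomology classes to the boundaries of Margulis tubes.
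\end{abstract}

\maketitle

\section{Introduction}

An oriented $3$-manifold $M$ \emph{dominates} $N$ if there is a proper map $M\to N$ of non-zero degree. How many hyperbolic manifolds can a given $M$ dominate? For closed $M$, Soma \cite{Soma} proved that there are finitely many. This is the hyperbolic case of a problem of Rong \cite[Problem 3.100]{Kirby}; for other targets see Boileau--Rubinstein--Wang \cite{BRW} and Liu \cite{Liu20}. In the parallel setting of knots, Agol and Liu \cite{AL} proved Simon's conjecture \cite[Problem 1.12(D)]{Kirby} that a knot group maps onto only finitely many knot groups.

Agol and Liu bound the volume of a target from above and its systole from below, in terms of the presentation length of the source. Their argument builds on work of Cooper \cite{Cooper} and White \cite{White}, and was taken further in \cite{Liu12}. Presentation length is unbounded on hyperbolic manifolds of bounded volume, and the volume of the source gives no lower bound for the systole of a target, as the identity map shows. So the known constraints leave infinitely many candidates for a given volume. We prove that the number of actual targets is nevertheless bounded by an explicit function of the volume. To our knowledge no bound depending only on the volume was known.

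By J{\o}rgensen and Thurston there are boundedly many possibilities for the thick part of a target. The difficulty is to count the slopes along which it is filled, and these can be arbitrarily long. We do not try to bound them. A slope is determined by the cohomology classes on the boundary of its tube which extend inside, and we show that these are exactly the classes which extend after pulling back to the source. The latter condition is a linear system. It may have any number of equations and very large coefficients. However, almost all the equations can be eliminated, and the large coefficients are dictated by the source. What remains has a description of length $O(V\log V)$.

The way in which slopes of the source determine slopes of the target is also the subject of a question of S.~Wang, recorded in \cite{BB}: if infinitely many Dehn fillings of two one-cusped hyperbolic manifolds $M$ and $N$ are related by maps of non-zero degree, must these maps come from a domination of $N$ by $M$? Boileau and Boyer \cite{BB} showed that this holds generically when $M$ is \emph{small}, that is, contains no closed essential surface. We remove the genericity assumption, and show that without smallness the answer is no.

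\subsection{Examples}\label{subsec:examples}

The number of targets can be exponential in the volume. For $k\geq2$ let $K_k$ be the Montesinos knot with tangles
\[
\tfrac12,\ \underbrace{B,\ \dots,\ B}_{k},\qquad B=\left(\tfrac15,\tfrac13,-\tfrac13,\tfrac13\right).
\]
Place the tangles in consecutive wedges around an axis in $S^3$. The tangle $-\frac13$ is the mirror image of each of its neighbours across their common wall, so the three wedges containing $\frac13,-\frac13,\frac13$ can be folded onto one (compare the folds in \cite{ORS}). Folding any subset of the $k$ blocks gives a degree one map of knot exteriors which preserves meridian and longitude. The $2^k$ resulting knots are hyperbolic \cite{Oertel}, and they are distinct, even up to mirror image, by the classification of Montesinos knots \cite[Chapter 12]{BZ}. Since $K_k$ has a diagram with $14k+2$ crossings, its volume is $O(k)$.

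For closed examples, perform $1/n$ surgery on all these knots with $n$ large. The degree one maps extend, and volumes decrease. The surgered manifolds are hyperbolic, and they are distinct because in each of them the core is the shortest geodesic.

\subsection{Outline}

Section \ref{sec:background} collects the tools. Subsection \ref{subsec:syllable} introduces a length for presentations which is bounded by volume, Subsection \ref{subsec:dehn} recalls the Dehn extensions of Agol and Liu, and Subsection \ref{subsec:pleated} constructs the pleated complexes. Section \ref{sec:proof} proves the counting theorem and Section \ref{sec:wang} treats Wang's question. We close with some remarks.

All $3$-manifolds are connected and orientable, and are counted up to homeomorphism. We do not distinguish a cusped manifold from its compactification by tori. The letter $C$ denotes universal constants, which may change from line to line.

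\begin{maintheorem}
There is a constant $C$ such that the following holds for all $V\geq2$.
\begin{enumerate}
\item A closed hyperbolic $3$-manifold of volume at most $V$ dominates at most $V^{CV}$ closed hyperbolic $3$-manifolds.
\item The group of a hyperbolic knot of volume at most $V$ maps onto the groups of at most $V^{CV}$ hyperbolic knots.
\end{enumerate}
\end{maintheorem}

\begin{theorem}\label{thm:wang}
\leavevmode
\begin{enumerate}
\item There are hyperbolic knots $K,J\subset S^3$ such that $S^3_{1/n}(K)$ maps with degree one to $S^3_{1/(4n)}(J)$ for every $n\geq1$, but the exterior of $K$ does not dominate the exterior of $J$.
\item Let $M,N$ be one-cusped hyperbolic $3$-manifolds, with $M$ small. For all but finitely many slopes $\beta$, and for every slope $\alpha$, each map $M(\alpha)\to N(\beta)$ of non-zero degree is induced on fundamental groups, up to conjugation, by a proper map $M\to N$ of non-zero degree.
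\end{enumerate}
\end{theorem}

\section{Background}\label{sec:background}

\subsection{Thick parts and syllable length}\label{subsec:syllable}

We use the theorem of J{\o}rgensen and Thurston in the following form (see \cite[Section 5.11]{Thurston}, \cite{KR}, \cite{Breslin}).

\begin{theorem}\label{thm:JT}
There are universal constants $\epsilon,C>0$ with the following property. Let $N$ be a hyperbolic $3$-manifold of finite volume, and let $\gamma_1,\dots,\gamma_k$ be its primitive closed geodesics of length less than $\epsilon$. There are radii $r_j\geq1$ and cusp neighbourhoods such that, writing $W_j(t)$ for the closed tube of radius $r_j+t$ about $\gamma_j$:
\begin{enumerate}
\item the tubes $W_j(1)$ and the cusp neighbourhoods are embedded and pairwise disjoint;
\item the complement $N_0$ of the interiors of the $W_j(0)$ and of the cusp neighbourhoods has a triangulation with at most $C\vol(N)$ tetrahedra, each $C$-bilipschitz to the regular Euclidean tetrahedron of side $1$.
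\end{enumerate}
\end{theorem}

Here one cuts the cusps and the deep Margulis tubes two units inside their boundaries. What is left has uniformly bounded geometry, including along its boundary, and this gives the triangulation.

\begin{defi}
Consider a presentation $\langle x_1,\dots,x_n\mid R_1,\dots,R_m\rangle$ in which each relator is written as a product of \emph{syllables} $x_i^a$, with $a\in\Z\setminus\{0\}$. Its \emph{syllable length} is $n$ plus the total number of syllables.
\end{defi}

The exponents are not counted. This is a variant of presentation length relative to elementary subgroups, which Delzant and Potyagailo \cite{DP} compared with volume.

\begin{lem}\label{lem:syllable}
If $M$ is hyperbolic of finite volume, then $\pi_1M$ has a presentation of syllable length at most $C\vol(M)$.
\end{lem}

\begin{proof}
Triangulate $M_0$ as in Theorem \ref{thm:JT}, and choose a maximal tree in the $1$-skeleton which restricts to a maximal tree on each boundary torus. The remaining edges and the triangles give a presentation of $\pi_1M_0$ of length at most $C\vol(M)$. On each torus, take a maximal dual tree disjoint from the given tree. The two edges left over give a basis $x,y$ of the fundamental group of the torus. Each tube is then filled in by a relator $x^py^q$, which has at most two syllables.
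\end{proof}

\subsection{Dehn extensions}\label{subsec:dehn}

Let $W$ be an embedded tube about a simple closed geodesic $\gamma$ in a finite volume hyperbolic manifold $N$, and let $U=N\setminus\operatorname{int}W$. Then $U$ also admits a finite volume hyperbolic structure \cite{Kojima}. Choose coordinates $(a,b)\in(\R/\Z)^2$ on $\partial W$ such that $b$ extends to the projection $b\colon W\to\gamma=\R/\Z$. For $d\geq1$ put
\[
N^e=U\cup_h(\R/\Z)^2,\qquad h(a,b)=(da,b).
\]
Up to homotopy this is the \emph{Dehn extension} with denominator $d$ of \cite[Section 2]{AL}. It is aspherical, and $\pi_1N^e=\pi_1U*_P\widetilde P$, where $P=\pi_1\partial W$ has index $d$ in $\widetilde P\cong\Z^2$. Since $h$ is a rational homology equivalence,
\begin{equation}\label{eq:homology}
H_*(N^e;\Q)\cong H_*(U;\Q).
\end{equation}
Projecting $(\R/\Z)^2$ to its second factor maps $N^e$ to $U\cup_b\gamma$. This space is $N$ with $W$ collapsed to its core, and is homotopy equivalent to $N$. We obtain an epimorphism $\pi_1N^e\to\pi_1N$. A homomorphism to $\pi_1N$ \emph{avoids} $\gamma$ if it factors through this epimorphism for some $d$.

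The following criterion is the mechanism behind \cite[Section 3]{AL}.

\begin{lem}\label{lem:lift}
Let $f\colon X\to N$ be a map from a finite connected complex such that $Z=f^{-1}(W)$ and $\Lambda=f^{-1}(\partial W)$ are subcomplexes. If $f^*\eta\in H^1(\Lambda;\Q)$ extends over $Z$ for every $\eta\in H^1(\partial W;\Q)$, then $f_*$ avoids $\gamma$.
\end{lem}

\begin{proof}
For some $d\geq1$ the integral class of $d\cdot(a\circ f)\colon\Lambda\to\R/\Z$ extends over $Z$. Hence this map extends to a map $\tilde a\colon Z\to\R/\Z$. Define $X\to N^e$ to be $f$ on $f^{-1}(U)$ and $(\tilde a,b\circ f)$ on $Z$. Its composition with $N^e\to U\cup_b\gamma$ is $f$ followed by the collapse of $W$.
\end{proof}

We will also need an Euler characteristic argument, adapted from \cite[Sections 2.3 and 4]{AL}. Let $\Pi$ be a group of cohomological dimension at most $2$ acting on a tree without inversions. Suppose that each edge stabilizer is $\Z^2$, and that each vertex stabilizer is the fundamental group of a compact irreducible $3$-manifold with non-empty boundary. Call a vertex \emph{hyperbolic} if its stabilizer is realized as a Kleinian group in which the stabilizers of the incident edges fix pairwise distinct parabolic points.

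\begin{lem}\label{lem:euler}
Let $H<\Pi$ be finitely generated and non-abelian, with $b_1(H)=1$. Then $b_2(H)=0$, and $H_v$ has finite covolume for every hyperbolic vertex $v$ of a minimal $H$-invariant subtree.
\end{lem}

\begin{proof}
Let $L<\Pi$ be finitely generated, non-cyclic and freely indecomposable. It acts cocompactly on a minimal subtree, whose edge stabilizers are non-trivial, hence $\Z$ or $\Z^2$. The vertex stabilizers $L_v$ are therefore non-trivial and finitely generated. By Scott's core theorem they are fundamental groups of compact aspherical $3$-manifolds with $\chi\leq0$. Summing over orbits of vertices, $\chi(L)=\sum\chi(L_v)$, so
\begin{equation}\label{eq:euler}
b_1(L)=1+b_2(L)-\sum\chi(L_v)\geq1.
\end{equation}
Thus every factor in a Grushko decomposition of $H$ has positive first Betti number, and $H$ is freely indecomposable. Applying \eqref{eq:euler} to $H$ gives $b_2(H)=0$ and $\chi(H_v)=0$ for all $v$ in the minimal subtree.

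Let $v$ be hyperbolic. If the subtree is a point then $H_v=H$. Otherwise the subtree has at least two edges at $v$, and $H_v$ contains parabolics with distinct fixed points. In both cases $H_v$ is a non-abelian Kleinian group with $\chi=0$. Its compact core is bounded by incompressible tori, so it has finite covolume.
\end{proof}

\subsection{Pleated complexes}\label{subsec:pleated}

Let $\Gamma$ have a presentation of syllable length at most $s$, let $N$ be hyperbolic of finite volume, and let $\varphi\colon\Gamma\to\pi_1N$ be a homomorphism which kills no generator. Fix tubes $W_j(t)$ as in Theorem \ref{thm:JT}. Let $\mathcal C$ be a union of embedded horoball neighbourhoods of the cusps, disjoint from the tubes and of total volume at most $1$.

Take a base vertex $o$ and, for each generator $x_i$, an edge $e_i$ from $o$ to a new vertex $v_i$ together with a loop $c_i$ at $v_i$. Represent $x_i^a$ by the path $e_ic_i^a\bar e_i$, regarded as having three sides. A relator with $m$ syllables then gives a polygon with $3m$ sides, which we attach and cone from an interior vertex. This produces a complex $X$ with $\pi_1X=\Gamma$ and at most $3s$ triangles. One side of a triangle may wrap many times around a loop $c_i$.

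We define $f\colon X\to N$ inducing $\varphi$ as follows.
\begin{enumerate}
\item If $\varphi(x_i)$ is loxodromic, map $c_i$ at constant speed to the corresponding closed geodesic. Unless this geodesic covers one of the $\gamma_j$, it is not contained in any $W_j(1)$, and we place $f(v_i)$ outside all these tubes.
\item If $\varphi(x_i)$ is parabolic, map $c_i$ into $\mathcal C$.
\item Choose $f(o)$ generically, and map each $e_i$ to a geodesic segment in the appropriate homotopy class.
\item Lift the boundary of each polygon to $\HH$ and send the cone vertex to a generic point. Map each triangle homeomorphically to the geodesic triangle with the same corners. When the outer side is a parabolic power, first split off a bigon between that side and its geodesic chord, and map the bigon into the horoball containing the side.
\end{enumerate}
From now on ``triangle'' means one of these geodesic triangles. Their total area is at most $3\pi s$.

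\section{Proof of Main Theorem}\label{sec:proof}

The two parts of the Main Theorem are cases of one statement about groups.

\begin{defi}
Let $N$ be a hyperbolic $3$-manifold of finite volume. A homomorphism $\varphi\colon\Gamma\to\pi_1N$ is \emph{dominant} if either
\begin{enumerate}
\item[(a)] $N$ is closed and $\varphi_*\colon H_3(\Gamma;\Q)\to H_3(N;\Q)$ is non-zero, or
\item[(b)] $N$ is not closed, $\varphi$ is surjective, and $b_1(\Gamma)=1$.
\end{enumerate}
\end{defi}

\begin{theorem}\label{thm:count}
There is a constant $C$ such that, if $\Gamma$ has a presentation of syllable length at most $s$, with $s\geq2$, then at most $s^{Cs}$ hyperbolic $3$-manifolds $N$ admit a dominant homomorphism $\Gamma\to\pi_1N$.
\end{theorem}

If a dominant homomorphism factors through a quotient of $\Gamma$, the induced homomorphism is again dominant. There are at most $2^s$ sets of generators that might be killed, and deleting generators does not increase the syllable length. So it is enough to count the targets of dominant homomorphisms which kill no generator. In the next three lemmas $\varphi\colon\Gamma\to\pi_1N$ is such a homomorphism, and $f\colon X\to N$ is the map of Subsection \ref{subsec:pleated}.

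We first bound the volume, by the isoperimetric argument of \cite{Cooper} and \cite[Section 4]{AL}.

\begin{lem}\label{lem:volume}
We have $\vol(N)\leq3\pi s+2$.
\end{lem}

\begin{proof}
Let $R$ be a component of $N\setminus(f(X)\cup\overline{\mathcal C})$. We claim that $\pi_1R$ has abelian image in $\pi_1N$. If not, $R$ contains an embedded wedge $\Theta$ of two loops which do not commute in $\pi_1N$. The exterior $Y$ of $\Theta$ is irreducible, since $\Theta$ does not lie in a ball, and $\varphi$ factors through $\pi_1Y$. In case (a) this is impossible, because $Y$ is aspherical and $H_3(Y)=0$.

In case (b), let $H$ be the image of $\Gamma$ in $\pi_1Y$. It maps onto $\pi_1N$, so it is non-abelian and $b_1(H)=1$. Let $Q$ be the piece of the torus decomposition of $Y$ which contains the boundary component of genus two. By Thurston's hyperbolization theorem, $Q$ gives hyperbolic vertices of infinite covolume in the Bass--Serre tree. By Lemma \ref{lem:euler} a minimal subtree for $H$ contains none of them. Hence $H$ is conjugate into the fundamental group of a component $Y'$ of the closure of $Y\setminus Q$. Let $S$ be a torus in $Y'\cap Q$. In $N$, the torus $S$ is boundary parallel, or bounds a solid torus, or lies in a ball. So it separates $N$, and one of its sides has abelian image in $\pi_1N$. But one side contains $Y'$ and the other contains $\Theta$. This contradiction proves the claim.

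Thus $R$ lifts to $\HH/A$ for an abelian group $A$. On $\HH/A$ there is a unit vector field of divergence at least $2$: the gradient of the distance to a point, of the distance to an axis, or of a Busemann function. By the divergence theorem $2\vol(R)\leq\operatorname{area}(\partial R)$. Each triangle is counted at most twice when we sum over $R$, so
\[
2\bigl(\vol(N)-\vol(\mathcal C)\bigr)\leq6\pi s+\operatorname{area}(\partial\mathcal C).
\]
Since $\operatorname{area}(\partial\mathcal C)=2\vol(\mathcal C)\leq2$, the lemma follows.
\end{proof}

Next we show that the meridians of the tubes can be read off in $X$. By the coarea formula and Sard's theorem we can choose $t\in[0,1]$ so that the tori $\partial W_j(t)$ miss the images of the vertices, are transverse to the edges and triangles, and meet the triangles in curves of total length at most $4\pi s$. Write
\[
W_j=W_j(t),\qquad Z_j=f^{-1}(W_j),\qquad\Lambda_j=f^{-1}(\partial W_j),
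\]
and let
\[
E_j=\{\eta\in H^1(\partial W_j;\Q)\ :\ f^*\eta\in H^1(\Lambda_j;\Q)\text{ extends over }Z_j\}.
\]

\begin{lem}\label{lem:meridian}
The space $E_j$ is the line of classes which vanish on the meridian of $W_j$.
\end{lem}

\begin{proof}
These classes extend over $W_j$, so they lie in $E_j$. If $E_j$ were larger, then by Lemma \ref{lem:lift} $\varphi$ would factor through $\pi_1N^e$, for a Dehn extension $N^e$ along $\gamma_j$. In case (a) this is impossible, since $H_3(N^e;\Q)=0$ by \eqref{eq:homology}.

In case (b), $U=N\setminus\operatorname{int}W_j$ collapses, starting from $\partial N$, onto a $2$-complex containing $\partial W_j$. So $\Pi=\pi_1U*_P\widetilde P$ has cohomological dimension at most $2$, and Lemma \ref{lem:euler} applies to the image $H$ of $\Gamma$. As $H$ is non-abelian, its minimal subtree contains a vertex of type $\pi_1U$, and such vertices are hyperbolic. Hence, up to conjugation, $H$ contains a finite index subgroup of $\pi_1U$. In particular it contains a finite index subgroup of the fundamental group of a component of $\partial N$. That torus is non-zero in $H_2(U;\Q)=H_2(\Pi;\Q)$, because $U$ has another boundary component. So $b_2(H)>0$, contrary to Lemma \ref{lem:euler}.
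\end{proof}

To count the possible lines $E_j$ we need coordinates. The first homology of a triangulated torus has a basis consisting of two embedded edge loops, as in the proof of Lemma \ref{lem:syllable}. For every triangulated $3$-manifold bounded by tori, fix once and for all such a basis on each boundary component. Intersection numbers with these loops, together with radial projection, give a basis $\eta_j',\eta_j''$ of $H^1(\partial W_j;\Z)$. We write a general rational class as $y_j\eta_j'+z_j\eta_j''$.

\begin{lem}\label{lem:system}
The subspace $E=\bigoplus_jE_j$ is the projection, to the coordinates $y_j,z_j$, of the solution space of a homogeneous linear system with the following properties.
\begin{enumerate}
\item There are at most $Cs$ variables and at most $Cs$ equations.
\item Each equation has at most five terms.
\item Each coefficient is an integer of absolute value at most $Cs$, or is up to sign an exponent in the given presentation of $\Gamma$.
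\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:volume} and Theorem \ref{thm:JT} there are at most $Cs$ tubes.

\emph{Small cocycles.} The triangulation of $\partial W_j(0)$ is uniformly bilipschitz, so a loop of length $\ell$ on this torus is homotopic to a loop with at most $C\ell$ edges in the dual graph. Radial projection $\partial W_j\to\partial W_j(0)$ does not increase length. Hence $\eta_j'$ and $\eta_j''$ take values of size at most $C\ell$ on any loop of length $\ell$ in $\partial W_j$. As $\partial W_j$ is flat, they are represented by $C$-Lipschitz affine maps to $\R/\Z$. By averaging, each of these maps has a generic fibre which $f|_{\Lambda_j}$ crosses at most $C\operatorname{length}(\Lambda_j)$ times. Counting crossings with sign gives integral cocycles on the graph $\Lambda_j$ representing $f^*\eta_j'$ and $f^*\eta_j''$. The sum over all $j$ of their $\ell^1$-norms is at most $Cs$.

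\emph{The equations.} Give $Z_j$ the following cell structure. The $1$-cells are those of $\Lambda_j$, together with the components of the intersection of $Z_j$ with the open edges of $X$; we call the latter \emph{inner} $1$-cells. The $2$-cells, or \emph{pieces}, are the intersections of a lifted triangle with a lift of $W_j$ to $\HH$. Lifts of tubes are convex. So a piece is a convex disk, and it meets each side of its triangle in at most one interval. Such an interval runs once over an inner $1$-cell, with a single exception: if the side is $c_i^a$ and $f(c_i)=\gamma_j$, the interval is the whole side and runs $a$ times over $c_i$. Here we use that $f(v_i)$ lies outside the tubes for all the other loops $c_i$.

A class on $\Lambda_j$ extends over $Z_j$ if and only if any given cocycle representing it extends. So introduce a variable $u_e$ for each inner $1$-cell $e$. The cocycle condition on a piece $D\subset Z_j$ reads
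\begin{equation}\label{eq:piece}
\sum_{e\subset\partial D}a_eu_e=p_Dy_j+q_Dz_j .
\end{equation}
There are at most three terms on the left, and each $a_e$ is $\pm1$ or an exponent up to sign. Each $1$-cell of $\Lambda_j$ lies on exactly one piece, so the integers $p_D,q_D$ satisfy
\begin{equation}\label{eq:norm}
\sum_D(|p_D|+|q_D|)\leq Cs .
\end{equation}
The space $E$ is the projection of the solution space of the equations \eqref{eq:piece}.

Call a piece \emph{thin} if it contains no corner of its triangle and meets at most two sides. The equation of a thin piece has at most two terms on the left, with coefficients $\pm1$. A triangle has at most three pieces containing a corner. It has at most one other piece meeting all three sides, since each component of the complement of such a piece misses a side. So at most $12s$ pieces are not thin. We keep their equations, and call the at most $36s$ variables $u_e$ occurring in them \emph{active}.

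\emph{Elimination.} Form a graph whose vertices are the variables $u_e$ and whose edges are the thin equations involving two distinct such variables. Each component of this graph belongs to a single $Z_j$. In each component choose a spanning tree and a root $w$, taking $w$ active if possible. By \eqref{eq:norm}, the equations of the tree are equivalent to equations
\begin{equation}\label{eq:substitute}
u_e=\pm w+p\,y_j+q\,z_j,\qquad |p|,|q|\leq Cs,
\end{equation}
one for each vertex $u_e\neq w$. After substitution, the other thin equations of this component take the form
\begin{equation}\label{eq:root}
m\,w=p\,y_j+q\,z_j,\qquad|m|\leq2,\quad|p|,|q|\leq Cs .
\end{equation}
They involve only the three variables $w,y_j,z_j$, so we need to keep at most three of them.

An inactive variable which is not a root now occurs only in its own equation \eqref{eq:substitute}, and we discard both. An inactive root occurs only in the equations \eqref{eq:root} of its component. Eliminating it leaves equations in $y_j,z_j$ alone, with integer coefficients of size at most $Cs$. Thin pieces which meet no side give equations of the same kind, and of all these we need to keep at most two for each $j$.

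None of these steps changes the projection of the solution space. The variables that remain are the $y_j,z_j$ and the active ones. There is one equation for each piece that is not thin, at most three for each active variable, and at most two for each tube. This system has the required properties.
\end{proof}

The theorem now follows by counting descriptions.

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:volume} and Theorem \ref{thm:JT}, $N_0$ is triangulated by at most $Cs$ tetrahedra. There are at most $(Cs)^{Cs}$ such triangulations, and at most $2^{Cs}$ ways to specify which boundary tori bound tubes. The presentation of $\Gamma$ is fixed and has at most $s$ exponents. So there are at most $(Cs)^2$ choices for each term of a system as in Lemma \ref{lem:system}, and at most $(Cs)^{Cs}$ such systems. The system determines the lines $E_j$, and by Lemma \ref{lem:meridian} these determine the slopes along which $N_0$ is filled to obtain $N$.
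\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $M$ be the given closed manifold or knot exterior. By Lemma \ref{lem:syllable}, $\pi_1M$ has a presentation of syllable length at most $CV$. A map of non-zero degree from $M$ to a closed hyperbolic manifold factors up to homotopy through $K(\pi_1M,1)$, so it induces a dominant homomorphism of type (a). An epimorphism from a knot group onto a hyperbolic knot group is dominant of type (b), and a knot is determined up to mirror image by its exterior \cite{GL}. Both parts now follow from Theorem \ref{thm:count}.
\end{proof}

\section{Dominations between Dehn fillings}\label{sec:wang}

The counterexample to Wang's question starts from a cable. Agol and Liu \cite[Example 2.2]{AL} used cables to show that a given homomorphism to a Dehn filling need not lift to the unfilled manifold. Here the source must be hyperbolic, and every map of non-zero degree has to be excluded.

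\begin{proof}[Proof of Theorem \ref{thm:wang}(1)]
Let $J$ be the figure-eight knot and let $K_0$ be its $(2,1)$-cable, so that $\Delta_{K_0}(t)=\Delta_J(t^2)$. By Silver and Whitten \cite{SW} there is a hyperbolic knot $K$ with $\Delta_K=\Delta_{K_0}$ whose group maps onto that of $K_0$, preserving meridian and longitude. Knot exteriors are aspherical, so this gives degree one maps $S^3_{1/n}(K)\to S^3_{1/n}(K_0)$.

Let $N$ be the exterior of $J$, and write $S^3_{1/n}(K_0)=N\cup Y$, where $Y$ is the filled cable space. Let $\mu,\lambda$ and $\mu_0,\lambda_0$ be the meridians and longitudes of $J$ and $K_0$. The first homology of the cable space has basis $\mu_0,\lambda$, with $\mu=2\mu_0$ and $\lambda_0=2\lambda$. The filling imposes $\mu_0+2n\lambda=0$. Hence $H_1(Y)=\Z$ is generated by $\lambda$, and $\mu=-4n\lambda$. It follows that the identity of $\partial Y$ extends to a map from $Y$ to the solid torus with meridian $\mu+4n\lambda$. This gives a degree one map $S^3_{1/n}(K_0)\to S^3_{1/(4n)}(J)$.

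Now suppose that the exterior $M$ of $K$ admits a proper map to $N$ of non-zero degree. The image $H$ of $\pi_1M$ has finite index in $\pi_1N$. It has $b_1(H)=1$, and it is the normal closure in $H$ of a peripheral element. Let $k$ be the index of its image in $H_1(N)=\Z$, and let $z=(3+\sqrt5)/2$, so that the roots of $\Delta_J$ are $z^{\pm1}$.

Suppose $k=1$, and let $\mathbb C_z$ be the local system on which a meridian of $J$ acts by $z$. The maps
\[
H_1(M;\mathbb C_z)\longrightarrow H_1(H;\mathbb C_z)\longrightarrow H_1(N;\mathbb C_z)\neq0
\]
are surjective, the first because $\pi_1M\to H$ is onto and the second by transfer. So $\Delta_K(z)=0$. But $\Delta_K(z)=\Delta_J(z^2)\neq0$.

Suppose $k\geq2$. Then $H$ lies in the fundamental group of the $k$-fold cyclic cover $N_k$ of $N$. This group maps onto the first homology $A$ of the $k$-fold cyclic branched cover of $J$, which has order $z^k+z^{-k}-2\geq5$. The map to $A$ kills $\pi_1\partial N_k$, and therefore kills $H$. The cover of $N_k$ defined by its kernel has $|A|$ boundary tori. So the finite cover corresponding to $H$ has at least five boundary tori, and $b_1(H)\geq5$. This is again a contradiction.
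\end{proof}

For the positive result we use \cite[Theorem 3.2]{AL}: for every finitely presented group $\Gamma$ there is $\delta>0$ such that any homomorphism from $\Gamma$ to the fundamental group of a finite volume hyperbolic $3$-manifold avoids each simple closed geodesic of length less than $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:wang}(2)]
Take $\delta$ for $\Gamma=\pi_1M$. For all but finitely many $\beta$, the manifold $N(\beta)$ is hyperbolic and the core of the filling is a geodesic of length less than $\delta$ \cite{Thurston}. Given a map $M(\alpha)\to N(\beta)$ of non-zero degree, the resulting homomorphism $\varphi\colon\pi_1M\to\pi_1N(\beta)$ therefore lifts to
\[
\psi\colon\pi_1M\to\Pi=\pi_1N*_P\widetilde P .
\]

We claim that $\psi$ is injective on $\pi_1\partial M$. If not, since $\Pi$ is torsion-free, $\psi$ kills a slope $\sigma$. The induced map $M(\sigma)\to N(\beta)$ has degree zero, because $H_3(\Pi;\Q)=0$. In particular $\sigma\neq\alpha$. Then $\varphi$ kills two distinct slopes, and hence all of $\pi_1\partial M$. So the maps from $M(\alpha)$ and from $M(\sigma)$ both factor, up to homotopy, through the same map $M/\partial M\to N(\beta)$. They have the same degree, which is a contradiction.

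Since $P$ is malnormal in $\pi_1N$, a segment of length three in the Bass--Serre tree of $\Pi$ has trivial stabilizer. So $\psi(\pi_1\partial M)\cong\Z^2$ fixes a vertex. If $\psi(\pi_1M)$ fixed no vertex, there would be a non-empty essential surface in $M$ dual to the action and disjoint from $\partial M$ \cite[Proposition 2.3.1]{CS}. As $M$ is small, $\psi(\pi_1M)$ fixes a vertex. It is non-abelian, because the image of $\varphi$ has finite index, so after conjugation it lies in $\pi_1N$.

The rank two subgroup $\psi(\pi_1\partial M)$ of $\pi_1N$ is peripheral. Hence $\psi$ is induced by a proper map $M\to N$ which is $\pi_1$-injective on the boundary torus. Such a map has non-zero degree.
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Theorem \ref{thm:count} does not require the source to be hyperbolic. Any closed $3$-manifold triangulated by $n\geq2$ tetrahedra dominates at most $n^{Cn}$ hyperbolic manifolds. Likewise, the group of any knot with a diagram having $n\geq2$ twist regions maps onto at most $n^{Cn}$ hyperbolic knot groups. Indeed, encircling each twist region and removing full twists gives a link with at most $5n$ crossings, and the knot group is recovered by adding $n$ relators with a bounded number of syllables.
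\item By Subsection \ref{subsec:examples} and the Main Theorem, for large $V$ the greatest possible number of targets lies between $e^{cV}$ and $e^{CV\log V}$, for some $c>0$. We do not know whether the logarithm can be removed.
\end{enumerate}

\end{document}
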